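\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Multidimensional Ramsey Numbers with Doubly Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We colour the edges of Cartesian powers of complete graphs so as to obtain doubly exponential lower bounds on multidimensional Ramsey numbers, already in dimension four with sixteen colours, and in a fixed larger dimension with two colours. This shows that the second exponential in the theorem of Gir\~ao, Kronenberg and Scott is necessary and that, with enough colours, their top term $n^d$ cannot be lowered below $n^{d-3\sqrt d}$.
\end{abstract}

\maketitle

\section{Introduction and notation}

The $d$-dimensional rook graph $K_N^d$ has vertex set $[N]^d$, two vertices being adjacent when they differ in exactly one coordinate, called the \emph{direction} of the edge. The multidimensional Ramsey number $R_r(d,n)$ is the least $N$ such that, in every $r$-colouring of the edges of $K_N^d$, some product $A_1\times\dots\times A_d$ of $n$-element sets is monochromatic in each direction. The analogous problem for monotone subarrays of real arrays goes back to Fishburn and Graham \cite{FG93}, whose bounds were towers of height growing with $d$. Buci\'c, Sudakov and Tran \cite{BST23} reduced them to at most three exponentials. Gir\~ao, Kronenberg and Scott \cite{GKS24} then showed that two exponentials suffice for both problems: for fixed $d$ and $r$,
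\[
R_r(d,n)\le 2^{2^{O(n^d)}}.
\]
A random colouring gives $R_r(d,n)\ge 2^{\Omega(n^d)}$. Conlon, Fox, Lee and Sudakov \cite{CFLS15} beat random colourings when $d=n=2$ and $r$ grows. For fixed $d$ and $r$, however, we know of no earlier lower bound beyond a single exponential of a polynomial in $n$, and it remained open whether the second exponential is ever needed.

\smallskip

We prove that it is. For large $n$ we obtain $R_{16}(4,n)\ge 2^{2^{cn}}$, and $R_2(d,n)\ge 2^{2^{n^{c\sqrt d}}}$ for every $d\ge121$, where $c>0$ is an absolute constant. When $r$ is large in terms of $d$ we obtain $\log\log R_r(d,n)=\Omega(n^{d-3\sqrt d})$, so the exponent $d$ in the upper bound is asymptotically best possible. We do not settle dimensions two and three, small numbers of colours in small dimensions, or the problem for arrays.

\smallskip

Our starting point is an idea of Aubian and Kuffner \cite{AK26}. To get claw-free digraphs with no directed triangle and large dichromatic number, they orient an edge of $K_N^2$ by finding the first bit at which its ends differ and comparing it with the same bit of the fixed coordinate. If both sides of a rectangle first differ at the same bit, then its parallel edges point in opposite ways. We keep this rule, but let the earlier comparisons decide which bit is read next. This attaches to each edge a few labels from a set of size polylogarithmic in $N$. We then apply a Ramsey colouring to the labels, in the spirit of the Erd\H{o}s--Hajnal stepping-up lemma (see \cite{GRS90}).

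\bigskip

We write $[N]=\{1,\dots,N\}$ and take logarithms in base $2$. A \emph{box} is a product of $d$ nonempty subsets of $[N]$, its \emph{sides}. It is an \emph{$n$-box} if all its sides have size $n$, and it is \emph{homogeneous} if any two of its edges with the same direction have the same colour. An edge $xx'$ of direction $j$ \emph{lies over} the pair $\{x_j,x'_j\}$, and $x$ is its \emph{lower end} if $x_j<x'_j$. An \emph{interval} of a side is a set of consecutive elements of that side. Words are binary and are ordered lexicographically.

\section{Construction and proof}

Fix $d\ge2$. Let $m$ be a large integer, and set $N=2^m$, $M=m^4$ and $D=(d+2)m$. For each word $w$ of length less than $D$ we shall choose a map $\beta_w\colon[N]\to\{0,1\}$. Given $W\subseteq[d]$ and $x\in[N]^d$, we build a word $p_W(x)$ of length $D$ from left to right: once the prefix $w$ has been written, the next bit is
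\[
\sum_{i\in W}\beta_w(x_i) \pmod 2 .
\]
We say that $w$ \emph{splits} a pair $\{y,y'\}\subseteq[N]$ if $\beta_w(y)\ne\beta_w(y')$, while $\beta_v(y)=\beta_v(y')$ for every proper prefix $v$ of $w$.

\begin{proposition}\label{prop:bits}
If $m$ is large enough in terms of $d$, the maps $\beta_w$ can be chosen so that
\begin{enumerate}
\item[(i)] $p_W(x)\ne p_W(x')$ for every set $W$ and every edge $xx'$ whose direction belongs to $W$;
\item[(ii)] every pair is split by at most $M/2$ words.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose all the bits $\beta_w(y)$ independently and uniformly. Let $xx'$ be an edge of direction $j\in W$. If $p_W(x)$ and $p_W(x')$ both start with $w$, their next bits agree exactly when $\beta_w(x_j)=\beta_w(x'_j)$. The map $\beta_w$ has not been used at an earlier step, so this has conditional probability $1/2$. The two words are therefore equal with probability $2^{-D}$, and (i) fails with probability at most $d2^dN^{d+1}2^{-D}=d2^d/N$.

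Now fix a pair, and let $L_t$ be the number of words of length less than $t$ that split it. We have $L_0=0$. With probability $1/2$ the empty word splits the pair, and then $L_{t+1}=1$. Otherwise $L_{t+1}$ is distributed as the sum of two independent copies of $L_t$. Setting $\varepsilon=D^{-2}$ and $g_t=\mathbb E\,(1+\varepsilon)^{L_t}$, we get
\[
g_0=1,\qquad g_{t+1}=\frac{1+\varepsilon+g_t^2}{2}.
\]
If $t<D$ and $g_t\le1+t\varepsilon$, then $g_{t+1}\le 1+t\varepsilon+(\varepsilon+t^2\varepsilon^2)/2\le1+(t+1)\varepsilon$. Hence $g_D\le2$. Since $(1+\varepsilon)^{D^2}\ge2$, Markov's inequality gives $\mathbb P(L_D\ge D^3)\le2^{1-D}$. For large $m$ we have $D^3\le M/2$, so (ii) fails with probability at most $N^22^{-D}\le1/N$. The two failure probabilities add up to less than $1$.
\end{proof}

From now on the maps $\beta_w$ are as in Proposition~\ref{prop:bits}. Consider an edge $xx'$ of direction $j\in W$, with lower end $x$, lying over a pair $e$. Its \emph{$W$-label} is the shortest prefix of $p_W(x)$ that is not a prefix of $p_W(x')$. Its \emph{$W$-sign} is the last bit of this label, so the sign is $0$ exactly when $p_W(x)<p_W(x')$. Once $j$ and $e$ are fixed, the $W$-label depends only on the coordinates in $W\setminus\{j\}$.

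Deleting the last bit of the label leaves a word that splits $e$. This has two consequences. First, at most $M$ words occur as labels of edges over $e$. For each $e$ we number these words by distinct elements of $[M]$, and we call the number of the $W$-label of an edge its \emph{$W$-index}. Second:
\begin{itemize}
\item[$(*)$] if $\lambda$ is the $W$-label of some edge of direction $j$ over $e$, then an edge of direction $j$ over $e$ with lower end $z$ has $W$-label $\lambda$ if and only if $p_W(z)$ starts with $\lambda$.
\end{itemize}

A direction $j\in W$ is \emph{$W$-monotone} in a box if all the edges of direction $j$ in that box have the same $W$-sign. This holds vacuously when the $j$th side is a singleton.

\begin{lemma}\label{lem:cells}
Let $S$ be a box in which every direction of $W$ is $W$-monotone. For every word $w$, the set $S_w$ of vertices $x\in S$ such that $p_W(x)$ starts with $w$ is empty or is a product of intervals of the sides of $S$.
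\end{lemma}
\begin{proof}
This is clear for the empty word. Suppose that $w$ has length less than $D$ and that $S_w=J_1\times\dots\times J_d$ is a product of nonempty intervals. We prove the statement for $w0$ and $w1$.

Suppose that $\beta_w$ is nonconstant on both $J_i$ and $J_j$, for distinct $i,j\in W$. Take an edge of direction $j$ in $S_w$ over a pair on which $\beta_w$ is nonconstant. The words of its ends first differ just after $w$. Replace its $i$th coordinate by an element of $J_i$ with the other value of $\beta_w$. The new edge still lies in $S_w$, and the bit following $w$ has changed at both ends. The two edges thus have opposite $W$-signs, a contradiction.

Hence $\beta_w$ is nonconstant on $J_i$ for at most one $i\in W$. If there is no such $i$, then one of $S_{w0}$ and $S_{w1}$ equals $S_w$ and the other is empty. Otherwise, on $S_w$ the bit following $w$ depends only on $x_i$. It is a monotone function of $x_i$ because $i$ is $W$-monotone, so it cuts $J_i$ into two intervals.
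\end{proof}

The middle paragraph of this proof is the directed $4$-cycle argument of \cite{AK26}. Indeed, if $d=2$ and $\beta_w(y)$ is binary digit number $|w|$ of $y$, then the orientation in \cite{AK26} follows the order of the words $p_{\{1,2\}}$ in one direction and the reverse order in the other.

\smallskip

Next we look for many different tuples of labels over a single pair. Let $B$ be an $n$-box with $n\ge2$. A vertex $x\in B$ is \emph{inner} if none of its coordinates is the largest element of its side. We write $x^i$ for the vertex obtained from $x$ by replacing $x_i$ with the next element of the $i$th side. For $x$ inner and $i\in W$, let $t_W(x,i)$ be the length of the $W$-label of $xx^i$, which is the first position at which $p_W(x)$ and $p_W(x^i)$ differ.

A \emph{witness of size $h$} at an inner vertex $x$ is a triple $(j,I,\mathcal W)$, where $j$ is a direction, $I$ is a set of $h$ other directions and $\mathcal W$ is a family of subsets of $[d]$ containing $j$, such that
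\begin{enumerate}
\item[(a)] for every $W\in\mathcal W$, every direction of $I\cap W$ is $W$-monotone in $B$;
\item[(b)] every $i\in I$ belongs to some $W\in\mathcal W$ with $t_W(x,i)\le t_W(x,j)$.
\end{enumerate}
Its \emph{sheet} consists of the $n^h$ edges $zz^j$, where $z\in B$ agrees with $x$ outside $I$. These edges all lie over the same pair.

\begin{lemma}\label{lem:count}
There is $\gamma>0$, depending only on $d$, with the following property. If a witness of size $h$ is chosen at every inner vertex of an $n$-box, then for one of these witnesses $(j,I,\mathcal W)$, the tuple of $W$-indices, $W\in\mathcal W$, takes at least $\gamma n^h$ values on the sheet.
\end{lemma}
\begin{proof}
Let $K$ be the number of possible triples $(j,I,\mathcal W)$, and let $\gamma=2^{-d}/K$. At least $(n-1)^d/K$ inner vertices have been given the same triple $(j,I,\mathcal W)$. Among them there is a set $X$ of at least $(n-1)^h/K\ge\gamma n^h$ vertices that agree outside $I$. Let $S$ be the box formed by all the vertices of $B$ that agree with them outside $I$. For $z\in S$, let $\Lambda(z)$ be the tuple of $W$-labels of $zz^j$, $W\in\mathcal W$. It is enough to show that $\Lambda$ is injective on $X$.

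By (a), Lemma~\ref{lem:cells} applies to $S$ and to each $W\in\mathcal W$. Together with $(*)$, it shows that each level set of $\Lambda$ is an intersection of products of intervals, hence a product of intervals. Suppose that $\Lambda(x)=\Lambda(x')$ for distinct $x,x'\in X$. After exchanging them if necessary, $x_i<x'_i$ for some $i\in I$, and therefore $\Lambda(x^i)=\Lambda(x)$. Take $W$ as in (b) for $x$ and $i$. The $W$-label of $xx^j$ has length $t_W(x,j)$, and it is a prefix of both $p_W(x)$ and $p_W(x^i)$. But these two words differ at position $t_W(x,i)\le t_W(x,j)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:random}
Fix $\gamma>0$ and positive integers $t$ and $k<h$, and let $c_0=\gamma/(2t)$. If $n$ is large enough and $M\le2^{c_0n^{h-k}}$, then there is a map $\varphi\colon[M]^t\to\{0,1\}$ with the following property. Whenever $f=(f_1,\dots,f_t)\colon[n]^h\to[M]^t$ takes at least $\gamma n^h$ values and each $f_i$ depends on at most $k$ coordinates, $\varphi\circ f$ is nonconstant.
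\end{lemma}
\begin{proof}
The number of such maps $f$ is at most $(2^hM^{n^k})^t\le2^{ht+\gamma n^h/2}$. If $\varphi$ is chosen uniformly at random, each composition $\varphi\circ f$ is constant with probability at most $2^{1-\gamma n^h}$. The product of these two bounds is less than $1$ for large $n$.
\end{proof}

We always apply Lemma~\ref{lem:random} with the constant $\gamma$ of Lemma~\ref{lem:count} and with $m=\lfloor2^{c_0n^{h-k}/4}\rfloor$. Then $M=m^4$ satisfies its hypothesis and, for large $n$,
\begin{equation}\label{eq:size}
\log\log N\ge c_0n^{h-k}/5 .
\end{equation}

\begin{theorem}\label{thm:many}
For every $d\ge4$ there is $c>0$ such that, for all large $n$,
\[
R_{2^d}(d,n)\ge2^{2^{cn^{\lfloor d/2\rfloor-1}}}.
\]
For every $d\ge10$ there are $r$ and $c>0$ such that, for all large $n$,
\[
R_r(d,n)\ge2^{2^{cn^{d-3\sqrt d}}}.
\]
\end{theorem}
\begin{proof}
Let $2\le\ell\le h$ be integers such that every loopless digraph on $d$ vertices with no directed cycle of length at most $\ell$ has a vertex of out-degree at most $d-1-h$. Two opposite arcs count as a cycle of length $2$. We choose $\ell$ and $h$ at the end of the proof.

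Let $\mathcal W_j$ be the family of sets $W\subseteq[d]$ with $j\in W$ and $2\le|W|\le\ell$, listed in a fixed order. Its size $t$ does not depend on $j$. Take $\varphi$ from Lemma~\ref{lem:random} with $k=\ell-1$. The colour of an edge of direction $j$ consists of its $t$ signs for $W\in\mathcal W_j$, together with the value of $\varphi$ on its $t$ indices for $W\in\mathcal W_j$. This uses at most $2^{t+1}$ colours.

Suppose that $B$ is a homogeneous $n$-box. Whenever $2\le|W|\le\ell$, every direction of $W$ is then $W$-monotone in $B$. For an inner vertex $x$, define a digraph $H_x$ on $[d]$ with an arc from $j$ to $i\ne j$ when
\[
t_W(x,j)<t_W(x,i)\quad\text{for every }W\in\mathcal W_j\text{ containing }i .
\]
It has no directed cycle of length at most $\ell$: if $W$ were the vertex set of such a cycle, then $t_W(x,\cdot)$ would increase strictly all the way around it. Hence there are a direction $j$ and a set $I$ of $h$ other directions, none of which is an out-neighbour of $j$. The triple $(j,I,\mathcal W_j)$ is a witness at $x$.

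By Lemma~\ref{lem:count}, the tuple of indices takes at least $\gamma n^h$ values on the sheet of one of these witnesses. Identify this sheet with $[n]^h$ through the coordinates in $I$. Each index depends on at most $\ell-1$ of them, so the value of $\varphi$ is nonconstant on the sheet by Lemma~\ref{lem:random}. This contradicts the homogeneity of $B$. By \eqref{eq:size},
\[
\log\log R_{2^{t+1}}(d,n)\ge c_0n^{h-\ell+1}/5 .
\]

For the first bound, take $\ell=2$, so that $t=d-1$. A digraph without opposite arcs has a vertex of out-degree at most $\lfloor(d-1)/2\rfloor$, so we may take $h=\lfloor d/2\rfloor$.

For the second bound, take $\ell=\lceil\sqrt{2d}\rceil-1$. Chv\'atal and Szemer\'edi \cite{CS83} proved that a digraph on $d$ vertices with minimum out-degree $\delta\ge1$ has a directed cycle of length at most $2d/(\delta+1)$. If there is no directed cycle of length at most $\ell$, it follows that $\delta+1\le\sqrt{2d}$, and this inequality also holds when $\delta=0$. We may thus take $h=\lceil d-\sqrt{2d}\rceil$, which gives $h-\ell+1>d-2\sqrt{2d}>d-3\sqrt d>0$.
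\end{proof}

With two colours we can no longer record the signs separately. Instead, we let them decide which indices are passed to $\varphi$.

\begin{theorem}\label{thm:two}
There is an absolute constant $c>0$ such that, for every $d\ge121$ and all large $n$,
\[
R_2(d,n)\ge2^{2^{n^{c\sqrt d}}}.
\]
\end{theorem}
\begin{proof}
First assume that $d=q^2$ for a prime $q\ge11$, and identify the directions with the points of the plane $\mathbb F_q^2$. Choose ten parallel classes of lines. Let $\mathcal L_0$ be the union of five of them and $\mathcal L_1$ the union of the other five. Below, a \emph{line} always means one of these $10q$ lines. Each direction $j$ lies on ten lines, any two of which meet only in $j$.

Let $s=\lfloor(q-1)/10\rfloor$, and let $u$ be the largest integer with $u^{3^{10}}\le n$. Take $\varphi$ from Lemma~\ref{lem:random} with $t=5$, $h=2s$, $k=s$, and with $u$ in place of $n$. Given an edge of direction $j$, add up its $W$-signs over the ten lines $W$ through $j$, and write the sum modulo $4$ as $2a+b$ with $a,b\in\{0,1\}$. The colour of the edge is
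\[
b+\varphi\bigl(\text{its $W$-indices for the five lines $W\in\mathcal L_a$ through $j$}\bigr)\pmod2 ,
\]
the lines being listed in a fixed order. Suppose that $A=A_1\times\dots\times A_d$ is a homogeneous $n$-box.

Let $W$ be a line through $j$ and let $e\subseteq A_j$ be a pair. Say that $e$ has \emph{$W$-type} $0$ (respectively $1$) if all the edges of $A$ of direction $j$ over $e$ have $W$-sign $0$ (respectively $1$). Otherwise its $W$-type is \emph{mixed}. We claim that $e$ is mixed for at most three lines. Suppose that it is mixed for four, let $W$ be one of them, and choose $a$ with $W\notin\mathcal L_a$. The lines through $j$ are disjoint apart from $j$, so the signs for the other three can be set independently. There is therefore an edge of $A$ of direction $j$ over $e$ whose nine signs other than the $W$-sign add up to $2a$ modulo $4$. By varying its coordinates in $W\setminus\{j\}$ we obtain both values of the $W$-sign, without changing the other nine labels. This gives both values of $b$, with the same $a$ and the same argument of $\varphi$. Both colours thus occur in direction $j$, a contradiction which proves the claim.

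We now make the types uniform, by the usual argument for the Erd\H{o}s--Szekeres theorem \cite{ES35}. Fix $j$ and a line $W$ through $j$. Types $0$ and $1$ are transitive, since signs compare words: if $y<y'<y''$ and both $\{y,y'\}$ and $\{y',y''\}$ have type $\tau\in\{0,1\}$, then so does $\{y,y''\}$. In a subset of $A_j$ of size $v^3$, record for each element $y$ and each $\tau\in\{0,1\}$ the largest size of a subset with maximum $y$ whose pairs all have type $\tau$. Either one of these numbers is at least $v$, or some $v$ elements have the same two numbers, in which case all their pairs are mixed. In both cases we get $v$ elements whose pairs have the same $W$-type. Doing this for the ten lines through $j$ in turn gives a set $B_j\subseteq A_j$ of size $u$. By the claim, in the $u$-box $B=B_1\times\dots\times B_d$, every direction is $W$-monotone for at least seven of its ten lines $W$.

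Let $x$ be an inner vertex of $B$. On each line $W$, mark $s$ of the $W$-monotone directions $i$ with the smallest values of $t_W(x,i)$, or all of them if there are fewer than $s$. At most $10qs<q^2$ marks are made, so some direction $j$ is never marked. Let $a$ and $b$ be the bits used to colour $xx^j$. The direction $j$ is $W$-monotone for at least two lines $W_1,W_2\in\mathcal L_a$ through it. As $j$ is unmarked, exactly $s$ directions were marked on each of these lines. Let $I$ be the set of these $2s$ directions. Since $W_1\cap W_2=\{j\}$, the triple $(j,I,\{W_1,W_2\})$ satisfies (a), and the marking rule gives (b). It is thus a witness of size $2s$ at $x$.

By Lemma~\ref{lem:count}, for one of these witnesses the pair formed by the $W_1$-index and the $W_2$-index takes at least $\gamma u^{2s}$ values on the sheet. Each of these two indices depends on at most $s$ of the coordinates in $I$. The other eight lines through $j$ avoid $I$, so their labels are constant on the sheet. The $W_1$-sign and the $W_2$-sign are constant as well, by the choice of $W_1$ and $W_2$. Hence $a$ and $b$ are constant on the sheet, whereas the value of $\varphi$ is not, by Lemma~\ref{lem:random}. The sheet contains edges of both colours, which contradicts the homogeneity of $A$. By \eqref{eq:size}, we conclude that $\log\log R_2(q^2,n)\ge c_0u^s/5$.

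Finally, $R_2(d,n)$ is nondecreasing in $d$: a colouring with no homogeneous $n$-box extends to one more dimension by ignoring the new coordinate and colouring the edges of the new direction arbitrarily. For any $d\ge121$, let $q$ be the largest prime with $q\le\sqrt d$. Then $q\ge11$, and $q\ge\sqrt d/2$ by Bertrand's postulate, so $s\ge q/20\ge\sqrt d/40$. Since $u=\lfloor n^{3^{-10}}\rfloor$ and $40\cdot3^{10}<10^7$, the theorem holds with $c=10^{-7}$.
\end{proof}

\end{document}
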